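# Constructing a Time Machine for Superluminal Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons coupled to the Weyl tensor, as in the Drummond–Hathrell action, can propagate outside the metric light cone. We show that they can then travel round a closed loop in time, on a background which solves Einstein's equations exactly and evolves from admissible data. For any non-zero coupling we construct smooth, globally hyperbolic, asymptotically flat vacuum spacetimes in which a ring of circularly polarised gravitational waves creates a closed photon ray. The ray needs no mirrors, may be arbitrarily long, and survives perturbations of the data. The mass is arbitrarily small, and so are the curvature and any prescribed number of its derivatives in suitable local frames. The construction also shows that a simple tidal criterion for stable causality has the optimal constant. These results concern wavefronts in the classical theory, and do not imply a violation of causality in QED.

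## 1. Introduction

A signal which outruns light is not yet a time machine. It must also be returned to its own past, and the apparatus which does this must obey the field equations. In gravitational theories the second requirement is the hard one, because the parts of the apparatus disturb each other.

Drummond and Hathrell [1] found that vacuum polarisation couples the electromagnetic field to curvature and makes some photons superluminal. Dolgov and Novikov [2] proposed to build a time machine from this effect, using two sources in relative motion. The proposal was criticised by Konstantinov [3] and by Shore [4]. Treating the Drummond–Hathrell action as a classical model, Shore concluded that the machine fails and that superluminal photons may well be compatible with causality. He left open whether a stably causal spacetime stays stably causal for the photon cones. It does in Friedmann–Robertson–Walker examples [5], and Deb, Desai and Ghosh [6] have recently reached the same conclusion for two black hole backgrounds.

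On the other side, Adams et al. [7] described time machines made of boosted superluminal bubbles. Camanho et al. [8] and Hollowood and Shore [9] used pairs of gravitational shock waves, and ref. [9] finds a closed trajectory for Drummond–Hathrell photons. These backgrounds are singular, and the interaction of the shocks is treated approximately. Following Geroch [10], Papallo and Reall [11] argued that the machines of refs. [7,8] cannot be formed, since their initial surfaces are not spacelike for the superluminal modes. Bucciotti et al. [12] have argued that in four dimensions the very large boosts required are an obstruction.

In this paper we construct a machine which escapes these objections, and so answer Shore's question in the negative. The background is a smooth exact vacuum solution, its initial surface is spacelike for photons, and every local curvature invariant can be made as small as we please. The two sources of ref. [2] are replaced by a single ring of gravitational waves, whose direction of propagation turns continuously round an axis.

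Several ingredients are borrowed. The wavefronts are those of Kundt's waves with rotating rays [13]. The photon cones tip over in the manner of Misner space and Ori's models [14], although our spacetime metric remains causal. We use high-frequency expansions of the kind introduced by Choquet-Bruhat [15], and the operators of Mao and Tao [16] for the constraint equations.

Section 2 defines the causal structure for photons and states the result. Section 3 describes the ring, first ignoring the self-interaction of the waves and then including it to all orders. Section 4 places it in an exact asymptotically flat spacetime and completes the proof. Section 5 discusses the scope of the result.

## 2. Superluminal Propagation and Causality in Vacuum Spacetimes

We use signature $(-+++)$ and $G=c=1$. On a Ricci-flat spacetime the Drummond–Hathrell Lagrangian reduces to

$$
\mathcal L=-\tfrac14F_{ab}F^{ab}+\tfrac18\kappa\,C^{abcd}F_{ab}F_{cd}. \tag{2.1}
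$$

So does Horndeski's vector–tensor Lagrangian [17]. Up to sign conventions, $\kappa$ is the coupling $8c/m^2$ of ref. [4]. Since these Lagrangians are quadratic in $F$, a vacuum metric with $F=0$ solves the coupled equations exactly, and linearised photons obey the equations derived from (2.1).

A wavefront with normal $p$ and polarisation $A$ satisfies $M^{bd}A_d=0$, where

$$
M^{bd}=p^2g^{bd}-p^bp^d-\kappa\,C^{abcd}p_ap_c .
$$

This matrix annihilates $p$, and its adjugate is $\mathcal G(p)\,p\otimes p$, where $\mathcal G$ is the Fresnel quartic [18]. For $p^2\neq0$, the determinant of $M$ on $p^\perp$ is $p^2\mathcal G$. *Rays* are the spacetime projections of solutions of Hamilton's equations for $\mathcal G$ with $\mathcal G=0$.

An observer $n$ measures the tidal tensor $E_{bd}=C_{abcd}n^an^c$. Put $P=1+\kappa E$. In terms of this observer's electric and magnetic fields,

$$
\mathcal L=\tfrac12\,\mathbf e\cdot P\mathbf e-\tfrac12\,\mathbf b\cdot P\mathbf b+(\text{a term bilinear in }\mathbf e\text{ and }\mathbf b).
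$$

The energy density is therefore $\tfrac12(\mathbf e\cdot P\mathbf e+\mathbf b\cdot P\mathbf b)$. If $P>0$ the field equations are symmetric hyperbolic (see ref. [19] for conditions of this type). In the gauge $A\cdot n=0$, with a real wave vector $\mathbf k$, contracting $MA=0$ with $\bar A$ gives

$$
\omega^2\,\bar A\cdot PA+\beta\omega-(\mathbf k\times\bar A)\cdot P(\mathbf k\times A)=0,\qquad\beta\in\mathbb R .
$$

All frequencies are thus real. In other words, $\mathcal G$ is hyperbolic with respect to $\xi=-n^\flat$, and $\mathcal G(\xi)=\det P$. By Gårding's theorem [20],

$$
\mathcal C=\{p:\ \text{all roots }\sigma\text{ of }\mathcal G(p-\sigma\xi)=0\text{ are positive}\}
$$

is an open convex cone, namely the component of $\{\mathcal G\ne0\}$ containing $\xi$.

This cone is the same for all future-directed observers with $P>0$. Indeed, let $\xi'$ belong to a second one, and reduce $\kappa$ continuously to zero. Both matrices $P$ stay positive, so the roots of $\mathcal G(\xi'-\sigma\xi)$ stay real and non-zero. They are positive at $\kappa=0$, and hence throughout.

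A *signal curve* has a non-zero tangent $V$ with $p(V)\ge0$ for all $p\in\mathcal C$. A surface is *spacelike for photons* if its normal lies in $\pm\mathcal C$. These are the definitions used in ref. [11]. They give at once a criterion for chronology protection, in which $\|\cdot\|$ is the operator norm.

**Criterion.** *Let $\tau$ be a function with timelike gradient, increasing to the future. If the observers normal to its level sets measure $\|\kappa E\|<1$, then $d\tau\in\mathcal C$. Hence $\tau$ increases strictly along signal curves, and the photon cones are stably causal.*

Weak curvature in a local frame at each point is a different condition, since these frames need not be orthogonal to any foliation. Our result exploits this difference.

**Theorem.** *Let $\kappa\neq0$, $L>0$, $0<\varepsilon<1$ and an integer $\ell\geq0$ be given. There is a smooth vacuum spacetime $\mathcal M\cong[-\tau_0,\tau_0]\times\mathbb R^3$, whose surfaces of constant $\tau$ are complete asymptotically flat Cauchy surfaces of mass less than $\varepsilon L$, with the following properties.*

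*(a) There is a smooth field of observers in whose rest frames $|\kappa|^{1+j/2}|\nabla^jC|\le\varepsilon$ everywhere, for $0\le j\le\ell$.*

*(b) The observers normal to the surfaces of constant $\tau$ measure $\|\kappa E\|\le\varepsilon$ at $\tau=\pm\tau_0$. They measure $\|\kappa E\|<1$ for $|\tau|\ge\tau_1$, where $\tau_1<\tau_0$, and $\|\kappa E\|\le1+\varepsilon$ everywhere.*

*(c) There is a smooth closed ray, of radius greater than $L$, which is a signal curve. It persists under small smooth perturbations of the vacuum data at $\tau=-\tau_0$. There is also a ray which enters the metric chronological past of its point of emission.*

By (a), the photon equations are hyperbolic at every point. By (b), their Cauchy problem is well posed initially, and all closed signal curves lie in $|\tau|<\tau_1$. Parts (b) and (c) show that the constant 1 in the Criterion cannot be increased.

From now on we choose units with $L=1$. The construction depends on a large integer $N$. Constants may depend on $\kappa$, $\varepsilon$ and the number of derivatives taken, but not on $N$. A quantity is *negligible* if it and each of its derivatives are $O(N^{-A})$ for every $A$.

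## 3. A Time Machine from a Ring of Gravitational Waves?

In Minkowski space with coordinates $(t,X,Y,z)$, let $r^2=X^2+Y^2$. On the region $r>|t|$ define

$$
t=xv,\qquad X+iY=x(1-iv)e^{iu},\qquad x>0,\quad u\in\mathbb R/2\pi\mathbb Z .
$$

Then $r=x\sqrt{1+v^2}$, and the flat metric is

$$
\eta=dx^2+dz^2+x^2\left[(1+v^2)\,du^2-2\,du\,dv\right]. \tag{3.1}
$$

The surfaces of constant $u$ are null half-planes tangent to the cylinder $r=|t|$, as in Kundt's waves [13]. At $t=0$ they are the meridian half-planes, and they move azimuthally.

### 'Non-Interacting' Waves – A Time Machine

Let $D$ be the closed disc of radius $\frac12$ about $(1,0)$ in the $(x,z)$ half-plane. Fix $w>0$. Choose a smooth function $B(x,z)$, supported in $D$, with $0\le B\le1+w^2$ and

$$
B=1+w^2-(x-1)^2-z^2\quad\text{near }(1,0).
$$

Put $a=2x^2B/|\kappa|$ and $\mu=dx+i\,dz+xv\,du$. For the moment we keep the metric flat and simply prescribe the Weyl tensor of a circularly polarised wave,

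$$
C^{(0)}=\tfrac12\,\mathrm{Re}\left[a\,e^{iNu}\,(du\wedge\mu)\otimes(du\wedge\mu)\right], \tag{3.2}
$$

where $du\wedge\mu=du\otimes\mu-\mu\otimes du$.

For any $p$, let $\psi=(p\cdot du)\mu-(p\cdot\mu)\,du$. Then $\psi\cdot p=\psi\cdot\psi=0$ and $\psi\cdot\bar\psi=2(p\cdot du)^2$. It follows that $C^{(0)}(p,\cdot,p,\cdot)=\frac12\mathrm{Re}(ae^{iNu}\psi\otimes\psi)$ has eigenvalues $0$ and $\pm\frac12a(p\cdot du)^2$ on $p^\perp$. Since $p\cdot du=-p_v/x^2$, the quartic factorises, as expected for Petrov type N [21]:

$$
\mathcal G=H_+H_-,\qquad H_\pm=p_x^2+p_z^2-x^{-2}\left[2p_up_v+(1+v^2\mp B)\,p_v^2\right]. \tag{3.3}
$$

The phase $Nu$ has dropped out. Circular polarisation turns the fast axis without changing the fast speed, so the time advance accumulates all the way round the ring.

The same eigenvalues show that the observer normal to $dv+\Lambda\,du$ measures

$$
\|\kappa E\|=\frac{B}{1+v^2+2\Lambda}. \tag{3.4}
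$$

For large $\Lambda$ this observer chases the wave and sees arbitrarily weak curvature. For $\Lambda=0$ we learn that the surfaces of constant $v$ are spacelike for photons when $|v|>w$.

Now consider the rays of $H_+$, with $u$ as parameter. Solving $H_+=0$ gives the reduced Hamiltonian

$$
\mathcal H=-p_u=\tfrac12(1+v^2-B)\,p_v-\frac{x^2(p_x^2+p_z^2)}{2p_v}.
$$

Write $x_i=(x,z)$ and $q_i=-p_i/p_v$. Hamilton's equations become

$$
\begin{aligned}
v'&=\tfrac12(1+v^2-B)+\tfrac12x^2|q|^2,\\
x_i'&=x^2q_i,\\
q_i'&=-\tfrac12\partial_iB+v\,q_i-\delta_{ix}\,x|q|^2 .
\end{aligned} \tag{3.5}
$$

There are equilibria at $v=\pm w$, $(x,z)=(1,0)$, $q=0$. Since $u$ is periodic, each is a closed ray: a circle of radius $\sqrt{1+w^2}$ at constant $t$.

The linearisation of (3.5) has the exponent $\pm w$, together with the two roots of $\lambda^2\mp w\lambda-1=0$, each twice. All five are real and non-zero. The closed rays are therefore hyperbolic fixed points of the map $u\mapsto u+2\pi$.

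Between them lies the ray with $(x,z)=(1,0)$, $q=0$ and

$$
v=-w\tanh(wu/2). \tag{3.6}
$$

It leaves $t=0$ and circles the axis backwards in time.

### 'Interacting' Waves to All Orders

The tensor (3.2) is only a leading approximation. Real waves diffract and generate a gravitational field of their own. This field could spoil part (a) of the Theorem, because the observers chasing the wave have a boost of order $N$ and may see a small correction greatly amplified. We therefore solve Einstein's equations in their frame. Put

$$
\theta=Nu,\qquad s=v/N,\qquad\delta=N^{-2}.
$$

Then

$$
\eta=\eta_0+\delta\,x^2d\theta^2,\qquad\eta_0=dx^2+dz^2+x^2(s^2d\theta^2-2\,d\theta\,ds).
$$

The metric $\eta_0$ is also flat. It equals $-2\,dU\,dV+dW^2+dz^2$ with $U=xs$, $V=x\theta+\frac12U\theta^2$ and $W=x+U\theta$. In this subsection, $\nabla$ and $\Box$ refer to $\eta_0$.

Let $\mathcal F$ be the class of covariant tensors whose coordinate components are formal power series in $s$. The coefficients are required to be smooth in $(\theta,x,z)$ for $x>0$, $2\pi$-periodic in $\theta$, and independent of $\theta$ for $(x,z)\notin D$. This class is closed under products and derivatives. Each element splits into its $\theta$-average, the *mean part*, and an *oscillating part* supported over $D$.

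The *weight* of a monomial is the number of factors $s$ and $ds$ minus the number of factors $d\theta$. For tensors of fixed rank it is bounded below, and series of increasing weight converge formally.

Since $\eta_0$ is invariant under $(\theta,s)\mapsto(\theta/\lambda,\lambda s)$, we have $\nabla=d\theta\otimes\partial_\theta+\nabla^0$. Here $\partial_\theta$ acts on components and $\nabla^0$ preserves weight. Using $\eta_0^{\theta\theta}=0$ and $\Box\theta=0$, we find

$$
\Box=-2x^{-2}\,\nabla_s\,\partial_\theta+\Box_0, \tag{3.7}
$$

where $\Box_0$ preserves weight and $\nabla_s$ lowers it by one.

**Lemma.** *Every symmetric, divergence-free $S\in\mathcal F$ is the linearised Einstein tensor of some $h\in\mathcal F$.*

*Proof.* Call a tensor harmonic if $\Box$ annihilates it. For the mean and oscillating parts separately, and for tensors of any rank, we establish two facts:

1. $\Box$ is surjective.
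2. There is a parallel covector $e$ such that $\nabla_e$ is surjective on harmonic tensors.

On oscillating tensors, $\partial_\theta$ is invertible, and $\nabla_s$ has a right inverse given by integration from $s=0$. The first term of (3.7) thus has a right inverse $I$, which raises weight by one. Then $I\sum_{j\ge0}(-\Box_0I)^j$ is a right inverse of $\Box$.

For the second fact take $e=dU$. Then $\nabla_e=-x^{-1}\partial_\theta+(\text{an operator raising weight})$. This is invertible by a Neumann series and commutes with $\Box$. All these operations are local in $(x,z)$, so they preserve support over $D$.

On mean tensors, $\Box=\Box_0$. At each weight it is a finite system

$$
\partial_x^2+\partial_z^2+A_1(x)\,\partial_x+A_0(x),
$$

with matrices analytic for $x>0$. By Malgrange's theorem [22], an elliptic system with analytic coefficients on a connected open subset of the plane is surjective on smooth functions. This gives the first fact.

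For the second take $e=dz$. If $\zeta$ is harmonic and $y_0=\int_0^z\zeta\,dz$, then $\Box y_0$ is independent of $z$. We can solve $\Box y_1=\Box y_0$ with $y_1$ independent of $z$, since at each weight this is a linear system of ordinary differential equations. Then $y_0-y_1$ is harmonic and has $z$-derivative $\zeta$.

Now solve $\Box f=-2S$ with $f$ symmetric. The covector $\operatorname{div}f$ is harmonic. Choose a harmonic covector $y$ and a harmonic scalar $\phi$ with $\nabla_ey=\operatorname{div}f$ and $\nabla_e\phi=\operatorname{div}y$. The tensor

$$
\bar h=f-e\otimes y-y\otimes e+\phi\,e\otimes e
$$

satisfies $\operatorname{div}\bar h=0$ and $\Box\bar h=-2S$. Its trace reverse is the required $h$. ∎

We generate the first-order wave from a Hertz potential [23]. The two-form

$$
\Omega=dU\wedge(dW+i\,dz)=dU\wedge\mu,\qquad\mu=dx+i\,dz+xs\,d\theta,
$$

is parallel, has weight one and satisfies $\Omega_{ab}\Omega^a{}_c=0$. The right inverse of $\Box$ constructed above gives a harmonic scalar $\varphi=-x^2ae^{i\theta}+O(s)$. Then

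$$
(h_1)_{ab}=\mathrm{Re}\left(\Omega_a{}^c\,\Omega_b{}^d\,\nabla_c\nabla_d\varphi\right)
$$

is traceless, divergence-free and harmonic, so it solves the linearised vacuum equations. Since $\Omega_a{}^c\nabla_c\theta=\mu_a/x$,

$$
h_1=\mathrm{Re}\left(ae^{i\theta}\mu\otimes\mu\right)+(\text{terms of weight}\ge1). \tag{3.8}
$$

The tensor $x^2d\theta^2$ also solves the linearised equations, because $\eta$ is flat for every $\delta$. We now seek a formal vacuum metric

$$
\eta_0+\delta\,(x^2d\theta^2+h_1)+\sum_{m\ge2}\delta^mh_m,\qquad h_m\in\mathcal F .
$$

Suppose the Einstein tensor of a partial sum vanishes below order $\delta^m$. By the Bianchi identity its coefficient at order $\delta^m$ is divergence-free, and the Lemma supplies an $h_m$ which cancels it. The series therefore exists to all orders.

By Borel's lemma there are smooth tensors $\hat h_1(\theta,s,x,z)$ and $\hat h_2(\delta,\theta,s,x,z)$ with Taylor series $h_1$ and $\sum_{m\ge2}\delta^{m-2}h_m$. The usual construction, by cutoffs in $s$ and $\delta$, keeps them periodic in $\theta$ and independent of $\theta$ outside $D$. Define

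$$
g^\sharp=\eta+\delta\,\hat h_1+\delta^2\hat h_2 .
$$

On any compact subset of $r>|t|$ we have $s=O(N^{-1})$, and $g^\sharp$ has the following properties there.

**(i)** Its Ricci tensor is negligible, since it vanishes to infinite order at $s=\delta=0$.

**(ii)** In the coordinates $(\theta,s,x,z)$, the difference $g^\sharp-\eta_0$ and each of its derivatives are $O(N^{-2})$.

**(iii)** In the coordinates $(u,v,x,z)$,

$$
g^\sharp=\eta+N^{-2}\gamma(N^{-1},Nu,v,x,z),\qquad\gamma\big|_{N^{-1}=0}=\mathrm{Re}\left(ae^{i\theta}\mu\otimes\mu\right)+f\,du^2 . \tag{3.9}
$$

Here $\gamma$ is smooth in all its arguments and independent of $\theta$ outside $D$, and $f$ is a smooth function. To see this, note that a monomial of weight $j$ acquires a factor $N^{-j}$ in these coordinates. All weights in $h_1$ are non-negative by (3.8). In $\hat h_2$ only the $d\theta^2$ term, of weight $-2$, survives in the limit.

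**(iv)** Its Riemann tensor is $C^{(0)}+O(N^{-1})$, and the error remains $O(N^{-1})$ after differentiation in $v,x,z$. Indeed, the only terms of order one are those linear in $\gamma$ with two derivatives on the phase. They give (3.2), and $f\,du^2$ contributes nothing because $du\wedge du=0$.

## 4. A Time Machine in an Asymptotically Flat Spacetime?

So far we have an approximate solution, defined away from the axis and from infinity. It remains to complete it to an exact one without disturbing the ring.

Set $w^2=\varepsilon/2$, and choose $v_0>2w$ with $(1+w^2)/(1+v_0^2)<\varepsilon/2$. Take a smooth positive function $\varrho(r)$ with $0\le\varrho'\le1$ which is constant near $r=0$ and for large $r$, and equals $r$ for $\frac12\le r\le\frac32\sqrt{1+v_0^2}$. Define

$$
\tau=\frac t{\varrho(r)},\qquad\tau_0=\frac{v_0}{\sqrt{1+v_0^2}},\qquad\tau_1=\frac{2w}{\sqrt{1+4w^2}},\qquad\mathcal M=\{|\tau|\le\tau_0\}.
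$$

On $\mathcal M$, the covector $\varrho\,d\tau=dt-\tau\varrho'dr$ is uniformly timelike for $\eta$. Choose $T$ so that $\mathcal M$ lies inside $|t|<T$. We work on the slab $|t|\le T$.

The *tube* is the part of the slab with $r>|t|$ and $(x,z)\in D$. Where it meets $\mathcal M$ we have $|v|\le v_0$ and $\tau=v/\sqrt{1+v^2}$.

Let $J$ be the union of the Minkowski causal curves joining the tube to $t=0$. Along such a curve $r-|t|$ does not decrease as $|t|$ decreases, so $J$ is a compact subset of $r>|t|$. In the surface $t=0$, choose an open solid torus of revolution $\mathcal O\supset J\cap\{t=0\}$. We require it to have smooth boundary, a bounded convex cross-section, and closure in $r>0$.

Choose cutoffs $\chi_1,\chi$, compactly supported in $r>|t|$, with $\chi_1=1$ near $J\cup\overline{\mathcal O}$ and $\chi=1$ near $\operatorname{supp}\chi_1$. Put

$$
\bar g=\eta+\chi N^{-2}\gamma,\qquad\bar g'=\eta+\chi N^{-2}\langle\gamma\rangle,
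$$

where $\langle\gamma\rangle$ is the $\theta$-average. These metrics agree outside the tube. In Cartesian coordinates,

$$
\partial^j(\bar g-\eta)=O(N^{j-2}),\qquad\partial^j(\bar g'-\eta)=O(N^{-2}). \tag{4.1}
$$

By (i), $\chi_1\mathrm{Ric}[\bar g]$ is negligible.

### Initial Data

Let $\Phi$ be the vacuum constraint map on pairs consisting of a metric and a second fundamental form. Let $\Phi'$ be its linearisation at flat data. With $\mathbf X=(X,Y,z)$, use the norms

$$
\|f\|_{H^{j,\beta}}^2=\sum_{|\alpha|\le j}\left\|\langle\mathbf X\rangle^{\beta+|\alpha|}\partial^\alpha f\right\|^2_{L^2},
$$

extended to negative $j$ by duality as in ref. [16]. Set $\beta=-\frac34$ and

$$
\mathcal X^j=H^{j,\beta}\times H^{j-1,\beta+1},\qquad\mathcal Y^j=H^{j-2,\beta+2}.
$$

For initial data, 'negligible' refers to these norms. We use three results of Mao and Tao [16, sections 2 and 3].

- For $j\ge2$, $\Phi$ is a smooth map from small $\mathcal X^j$ perturbations of flat data to $\mathcal Y^j$.
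- For any open convex cone in $\mathbb R^3$, $\Phi'$ has a right inverse given by convolution with kernels supported in the closed cone. The kernels are smooth away from the origin, and homogeneous of degree $-1$ for the metric and $-2$ for the second fundamental form.
- Convolution with any kernels of this smoothness and homogeneity is bounded from $\mathcal Y^j$ to $\mathcal X^j$.

We first patch these inverses, by a partition of unity as in ref. [16], into a right inverse $\mathsf S$ which preserves the property of vanishing on $\mathcal O$.

In a meridian plane, $\mathcal O$ appears as two disjoint convex sets. From a point outside $\mathcal O$, one subtends an angle at most $\pi$ and the other an angle less than $\pi$. Some half-line from the point therefore meets $\overline{\mathcal O}$ at most at its origin, and then transversally. So the point has a neighbourhood $\mathcal U$, and there is a convex cone $\mathcal K$, such that $(\mathcal U\setminus\mathcal O)+\overline{\mathcal K}$ misses $\mathcal O$.

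Near infinity, finitely many narrow sectors with outward cones have the same property. Take a finite partition of unity subordinate to these sets, homogeneous of degree zero near infinity, and apply the appropriate inverse to each piece. The sum is $\mathsf S$.

Let $\bar q$ and $\bar q'$ be the data induced by $\bar g$ and $\bar g'$ at $t=0$. Put $f=(1-\chi_1)\Phi(\bar q')$, which vanishes on $\mathcal O$ and is $O(N^{-2})$ in every $\mathcal Y^j$. Starting from $y_0=0$, iterate

$$
y_{n+1}=-\mathsf S\left[f+\Phi(\bar q'+y_n)-\Phi(\bar q')-\Phi'y_n\right].
$$

Every iterate vanishes on $\mathcal O$. For each $j\geq2$ and large $N$, this map contracts a ball of radius $O(N^{-2})$ in $\mathcal X^j$ by a factor $O(N^{-2})$.

Take the $N$-th iterate $y=y_N$. It is smooth and $O(N^{-2})$ in every $\mathcal X^j$, and $y_N-y_{N+1}$ is negligible. Since $\bar q=\bar q'$ on the support of $y$,

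$$
\Phi(\bar q+y)=\chi_1\Phi(\bar q)+\Phi'(y_N-y_{N+1}),
$$

which is negligible.

We remove this last error without any condition on supports. Seek a correction $y'$ consisting of a multiple $\phi$ of the Euclidean metric, together with the flat conformal Killing derivative of a vector field $Z$ for the second fundamental form. On such corrections, $\Phi'$ consists of a multiple of the Laplacian on $\phi$ and the conformal vector Laplacian on $Z$. Their inverses give a right inverse $\mathsf S_0$ with kernels of the type above.

Let $\mathsf E=D\Phi_{\bar q+y}-\Phi'$. By (4.1), all its coefficients are $O(N^{-1})$, except in terms with two derivatives on the metric or one on the second fundamental form. Those terms multiply the undifferentiated metric correction. By the product rule each is a divergence plus a first-order term, both with $O(N^{-1})$ coefficients. This gives the first of the estimates

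$$
\|\mathsf Ey'\|_{\mathcal Y^1}\le CN^{-1}\|y'\|_{\mathcal X^1},\qquad\|\mathsf Ey'\|_{\mathcal Y^{j+1}}\le C_j\left(N^{-1}\|y'\|_{\mathcal X^{j+1}}+N^{j-1}\|y'\|_{\mathcal X^1}\right).
$$

The second follows from (4.1), the Leibniz rule and the interpolation inequality $N^i\|\cdot\|_{\mathcal X^{j+1-i}}\le C(\|\cdot\|_{\mathcal X^{j+1}}+N^j\|\cdot\|_{\mathcal X^1})$ for $0\le i\le j$.

Thus $\mathsf S_0\mathsf E$ is $O(N^{-1})$ in the norm $\|\cdot\|_{\mathcal X^1}+N^{-j}\|\cdot\|_{\mathcal X^{j+1}}$. For $j\ge2$, the quadratic remainder in $\Phi$ loses only a fixed power of $N$. The map

$$
y'\mapsto-\mathsf S_0\left[\Phi(\bar q+y+y')-\Phi'y'\right]
$$

is therefore a contraction on a ball whose radius is a sufficiently negative power of $N$. Its fixed point is bounded by a multiple of the negligible source.

By uniqueness the fixed points for different $j$ agree for large $N$, so $y'$ is negligible. It is smooth because the constraints form an elliptic system for $(\phi,Z)$. We now have exact vacuum data $\bar q+y+y'$ on $\mathbb R^3$.

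### Evolution

Write $g=\bar g+k$ and impose the harmonic gauge relative to $\bar g$,

$$
g^{bc}\left(\Gamma[g]-\Gamma[\bar g]\right)^a_{bc}=0 .
$$

The reduced Einstein equations are $Q_{\bar g}(k)=2\,\mathrm{Ric}[\bar g]$, where

$$
Q_{\bar g}(k)=g^{ab}\partial_a\partial_bk+\partial\bar g*\partial k+(\partial^2\bar g+\partial\bar g*\partial\bar g)*k+\partial k*\partial k . \tag{4.2}
$$

Here $*$ denotes contraction with coefficients smooth in $\bar g$ and $k$. At $t=0$ we take the lapse and shift of $\bar g$, and fix their time derivatives by the gauge condition. This converts geometric data into $(k,\partial_tk)$ by a local formula. If the constraints hold, the gauge condition propagates and the solution is Ricci-flat [24].

First solve the auxiliary problem

$$
Q_{\bar g'}(k')=2(1-\chi_1)\,\mathrm{Ric}[\bar g'],
$$

with the data corresponding to $\bar q'+y$. The background perturbation, source and data are all $O(N^{-2})$ with every derivative. By the standard local theory, the solution exists on the slab for large $N$ and obeys the same bounds.

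The source and data vanish near $J$, and the propagation speed is $1+O(N^{-2})$. Hence $k'$ vanishes on a fixed neighbourhood of the tube. It follows that $Q_{\bar g}(k')=Q_{\bar g'}(k')$, and so

$$
Q_{\bar g}(k')-2\,\mathrm{Ric}[\bar g]=-2\chi_1\mathrm{Ric}[\bar g]
$$

is negligible.

The difference $d=k-k'$ therefore has negligible data and satisfies

$$
g^{ab}\partial_a\partial_bd=\mathcal N(t,\mathbf X,d,\partial d)+\text{negligible},\qquad\mathcal N(t,\mathbf X,0,0)=0 .
$$

Only two derivatives of $\bar g$ occur in (4.2). By (4.1), the derivatives of $\mathcal N$ in $(d,\partial d)$ are bounded, and each explicit spacetime derivative costs at most a factor $N$.

On the sections of a truncated cone $|\mathbf X-\mathbf X_0|\le1+2(T-|t|)$, define

$$
\mathcal E_j=\sum_{|\alpha|\le j}N^{-|\alpha|}\left(\|\partial^\alpha d\|_{L^2}+\|\partial\partial^\alpha d\|_{L^2}\right),
$$

with $\alpha$ a spatial multi-index and $j\geq3$. Divide the equation by $g^{00}$ and apply $N^{-|\alpha|}\partial^\alpha$. The linear lower-order terms are then $O(\mathcal E_j)$, and the commutators with the principal coefficients at $d=0$ are $O(N^{-1}\mathcal E_j)$.

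By the Sobolev and Moser inequalities, the remaining terms are $O(N^{c_j}\mathcal E_j^2)$ for some $c_j$, as long as $N^{c_j}\mathcal E_j\le1$. While this holds, the energy inequality gives, for $t\geq 0$,

$$
\mathcal E_j(t)\le C_j\int_0^t\mathcal E_j\,dt'+O(N^{-A})\quad\text{for every }A,
$$

uniformly in $\mathbf X_0$. The same holds for $t\le0$. Gronwall's inequality and a continuity argument show that the solution exists on the whole slab and that $\mathcal E_j=O(N^{-A})$. Higher time derivatives follow from the equation, and smoothness from persistence of regularity.

We have obtained an exact vacuum metric $g$ with two properties:

- On a fixed neighbourhood of the tube, $g-g^\sharp$ is negligible.
- Outside the tube, $g-\eta$ and each of its derivatives are $O(N^{-2})$.

In particular $g\to\eta$ uniformly, so the surfaces of constant $\tau$ are complete Cauchy surfaces for $\mathcal M$. They are planes of constant $t$ near infinity, and inherit asymptotic flatness from the data at $t=0$ by the boost theorem [25]. The mass equals a flux through a fixed large sphere plus a convergent integral of quadratic terms, so it is $O(N^{-2})$.

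### The Time Machine Survives

We can now verify the three parts of the Theorem for large $N$.

**(a)** Near the tube, use the observers normal to $d\theta+ds$. Their frames are uniformly equivalent to the coordinate frame of $(\theta,s,x,z)$. Since $\eta_0$ is flat, property (ii) gives $|\nabla^jC|=O(N^{-2})$ for every $j$. Outside the tube, the same bound holds for the observers normal to $dt$.

In the overlap, use a cutoff to interpolate along the boost joining the two observers. The squared norm of a tensor is a sum of exponentials of the rapidity with non-negative coefficients, so it is convex. The bound therefore holds for the resulting smooth field of observers.

**(b)** In the tube, the surfaces of constant $\tau$ are surfaces of constant $v$. Property (iv) and eq. (3.4) give

$$
\|\kappa E\|=\frac B{1+v^2}+O(N^{-1}),
$$

while elsewhere $\|\kappa E\|=O(N^{-2})$. The leading term is less than $\varepsilon/2$ at $|v|=v_0$. It is at most $(1+w^2)/(1+4w^2)<1$ for $|v|\ge2w$, and at most $1+\varepsilon/2$ everywhere.

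**(c)** By (iii) and (iv), the exact quartic differs from (3.3) by $O(N^{-1})$. The same is true of its derivatives in $(v,x,z,p)$, uniformly in $u$.

Along the rays found in section 3, normalise $p_v=1$. Then $H_-=-2B/x^2$ and $\partial H_+/\partial p_u=-2/x^2$ are non-zero. Near these rays we can thus solve $\mathcal G=0$ for $p_u=-\mathcal H_N$, where $\mathcal H_N$ is homogeneous of degree one in the other momenta.

With $u$ as parameter, Hamilton's equations never differentiate $\mathcal H_N$ with respect to $u$. The exact equations for $(v,x_i,q_i)$ are therefore $2\pi$-periodic in $u$ and $O(N^{-1})$-close to (3.5), together with their first derivatives in these five variables. The period map is $C^1$-close to that of (3.5), so its hyperbolic fixed points persist. They are closed rays of the exact spacetime.

For fixed $N$, Cauchy stability [24] and the same hyperbolicity show that these rays persist under small perturbations of the vacuum data at $\tau=-\tau_0$.

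Next we check that these rays, and the perturbation of (3.6), are signal curves. In the limit their momentum is $p=dv+\Lambda\,du$, with $\Lambda=\frac12(w^2-v^2)$. Put $\Lambda_0=1+w^2$. By (3.4), $\xi=dv+\Lambda_0du$ lies in $\mathcal C$ for large $N$. The limiting roots of $\mathcal G(p-\sigma\xi)$ are

$$
0,\qquad\frac B{B+\Lambda_0-\Lambda},\qquad1,\qquad1 .
$$

For large $N$ the root $0$ therefore remains simple and the others remain positive. So $p$ is a smooth boundary point of the convex cone $\mathcal C$, and the ray tangent $V$ defines the supporting hyperplane there. With $du(V)=1$ we have $\xi(V)=\Lambda_0-\Lambda+O(N^{-1})>0$. Hence $V$ is non-negative on all of $\mathcal C$, as required.

Finally, follow the ray (3.6) from $u=v=0$ to $u=2\pi-\alpha$, for small fixed $\alpha>0$. It arrives at $u\equiv-\alpha$ and $v=-v_1$, with $v_1$ close to $w\tanh\pi w$. By (3.1), the coordinate segment from there to the point of emission has squared tangent

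$$
(1+v^2)\,\alpha^2-2\alpha v_1<0,
$$

and it is future-directed. This is an open condition, so it holds for the exact ray and the exact metric. The photon reaches an event from which an ordinary observer can travel to its emission. This completes the proof. ∎

## 5. Conclusions

We have shown that classical Drummond–Hathrell electrodynamics admits time machines for every non-zero Weyl coupling. They form from admissible data, in asymptotically flat vacuum spacetimes whose own causal structure is globally hyperbolic. Part (a) of the Theorem shows that no smallness condition on finitely many local polynomial curvature invariants can exclude them. A bound on the tidal field of a *foliation* does exclude them, and the threshold $\|\kappa E\|=1$ is sharp.

The example also shows the limit of the argument in ref. [4] that future-directed legs cannot combine into a closed loop. Each piece of our ray is future-directed, and barely superluminal, for an observer chasing the wave. But these observers move in different directions round the ring, and their local notions of time do not fit together into a time function. We make no claim about the particular two-source arrangement of ref. [2].

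The result has three limitations. First, the rays describe wavefronts, with no upper bound on frequency. In QED the action (2.1) holds only at low frequency, and the results of refs. [9,26] indicate that causality is restored once this is taken into account. Our theorem shows that such protection cannot come from local weakness of the background alone. Second, the photons are test fields, so we have not addressed the back-reaction near the closed rays on which Hawking's chronology protection conjecture relies [27]. Third, the spacetime covers a finite interval, from before the machine starts until after it stops. Whether it extends to a geodesically complete one remains open.
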